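# Conditional disclosure of secrets beyond linear schemes: the covering bound and $K_4$ minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sun proved that linear schemes for conditional disclosure of secrets (CDS) have rate at most $(\rho-1)/(2\rho)$, where $\rho$ is the number of qualified edges in a minimal obstructing subgraph. We prove that such a subgraph forces the same bound on *all* schemes if and only if it has no $K_4$ minor. One direction gives the exact Shannon capacity of an infinite class of instances. The other gives perfectly secure, zero-error schemes that beat every linear scheme. In particular, Li and Sun's six-vertex instance, whose linear capacity is $2/5$, has capacity greater than $0.4038$.

## 1. Setting and previous results

We use the model of [1, 2]. An *instance* is a finite simple bipartite graph in which each edge is *qualified* or *unqualified*. The two sides are the inputs of Alice and Bob.

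A scheme has a uniform secret $S\in\mathbb F_p^L$ and an independent uniform noise string $Z$ over $\mathbb F_p$, of any length. Each vertex $w$ has a signal $X_w\in\mathbb F_p^N$ that is a function of $(S,Z)$. We require:

- $(X_w,X_z)$ determines $S$ if $wz$ is qualified;
- $(X_w,X_z)$ is independent of $S$ if $wz$ is unqualified;
- each $X_w$ is independent of $S$.

In [1, 2] the last condition follows from the convention that every vertex lies on an unqualified edge. Imposing it directly is equivalent to attaching a pendant unqualified edge to each vertex.

The rate is $L/(2N)$. The capacity $C$ is the supremum of the rates of all schemes, and $C_{\rm lin}$ is the supremum over linear schemes.

A *witness* consists of an unqualified path $P=(w_0,\dots,w_t)$, a qualified edge $e=w_0w_t$, and a connected set $M$ of qualified edges that contains $e$ and covers the vertices of $P$. The covering parameter $\rho$ is the least $|M|$ over all witnesses. If there is no witness, rate $1/2$ is achievable [1], so we assume $\rho<\infty$. Put
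$$\varphi(x)=\frac{x-1}{2x}.$$

The best previous results are due to Li and Sun.

- Every instance has $C_{\rm lin}\le\varphi(\rho)$ [2, Theorem 1].
- If each component of the qualified edges is a path or a cycle, then $C_{\rm lin}=\varphi(\rho)$ [2, Theorem 2].
- Let $G_6$ have qualified path $1,2,3,4,5,6$ and unqualified edges $14,16,36,25$. It is a smallest instance for which rate $1/2$ is impossible, and $C_{\rm lin}(G_6)=2/5$ [1, Theorem 2].

They observed that Shannon inequalities do not give the bound $2/5$ for $G_6$, and left open whether nonlinear schemes do better. To our knowledge, no exact capacity below $1/2$ and no instance with $C>C_{\rm lin}$ was known in this model.

The later work [3] concerns the amount of noise. Applebaum and Arkis [4] achieve a constant rate for all instances. The nonlinear schemes of Liu, Vaikuntanathan and Wee [5] beat linear ones for one-bit secrets and growing inputs, which does not separate $C$ from $C_{\rm lin}$.

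## 2. New results

Let $\operatorname{dist}$ denote distance along qualified edges. Given $P$ and $e$ as above, call a pair $w_iw_j$ a *chord*, with weight $\operatorname{dist}(w_i,w_j)$. Chords $w_iw_j$ and $w_kw_l$ *cross* if $i<k<j<l$.

Let $\rho^*$ be the least weight, over all $(P,e)$, of a tree of pairwise noncrossing chords that spans $P$ and contains $e$. Replacing chords by shortest paths gives $\rho\le\rho^*$. The star at $w_0$ in an optimal witness gives $\rho^*\le\rho^2$.

**Theorem 1.** Every instance satisfies $C\le\varphi(\rho^*)$.

Call an instance *basic* if:

- its qualified edges form a tree $M$;
- its unqualified edges form a path $P$ on vertices of $M$, containing every leaf of $M$;
- exactly one qualified edge $e$ has both ends on $P$, and it joins the ends of $P$.

A basic instance has $\rho=|M|$. Every instance contains a basic instance with the same $\rho$: choose a witness with $|M|$ least and, subject to this, $P$ shortest. The proof of [2, Theorem 1] uses only the constraints of this subgraph. Our main theorem decides exactly when those constraints give the same bound without linearity.

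**Theorem 2.** Let $G$ be a basic instance, viewed as a graph with both kinds of edges.

1. If $G$ has no $K_4$ minor, then $\rho^*=\rho$ and $C=\varphi(\rho)$.
2. If $G$ has a $K_4$ minor, then $C\ge\varphi(\rho+1/10)>\varphi(\rho)\ge C_{\rm lin}$.

**Corollary.** Suppose an instance contains a $K_4$-minor-free basic instance with the same $\rho$. Then $C\le\varphi(\rho)$. If its qualified components are also paths or cycles, then $C=\varphi(\rho)$.

This follows by restricting schemes to the subgraph and using [2, Theorem 2] for achievability. Every $\rho\ge6$ occurs. On the qualified path $0,1,\dots,\rho$, take $P=(0,3,\rho,1)$ for even $\rho$ and $P=(0,\rho,4,1)$ for odd $\rho$. The example in [2, Fig. 3] has $\rho=6$ and contains the first pattern, so its Shannon capacity is $5/12$.

**Theorem 3.** $0.4038<C(G_6)\le5/12$.

The new part is the lower bound. Shannon-type upper bounds for $G_6$ were already examined in [1].

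Nonlinear schemes can also reduce the gap to rate $1/2$ by a constant factor as $\rho$ grows.

**Theorem 4.** There are basic instances with $M$ a path and $\rho$ arbitrarily large for which $C\ge\varphi(1.049\rho)$.

## 3. Proof of Theorem 1

Fix any scheme and measure entropy in $p$-ary units. Put $\delta=N-L$ and $\ell(w,z)=I(S;X_w,X_z)$.

For a qualified edge $wz$, correctness and the independence of $X_z$ and $S$ give
$$H(X_w\mid X_z,S)=H(X_w,X_z)-H(X_z)-L\le\delta.$$
Chaining along a qualified path gives $H(X_w\mid X_z,S)\le\delta\operatorname{dist}(w,z)$. Hence
$$H(X_w\mid X_z)\le\ell(w,z)+\delta\operatorname{dist}(w,z).$$
Also $\ell(w,w')\le I(S;X_w,X_z,X_{w'})\le\ell(z,w')+H(X_w\mid X_z)$. Therefore
$$\ell(w,w')\le\ell(w,z)+\ell(z,w')+\delta\operatorname{dist}(w,z).\tag{1}$$

**Claim.** Let $F$ be a noncrossing forest of chords on $w_i,\dots,w_j$ with exactly two components, one containing $w_i$ and the other $w_j$. Then $\ell(w_i,w_j)\le\delta\cdot\operatorname{weight}(F)$.

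We use induction on $j-i$. If $j=i+1$, the edge $w_iw_j$ is unqualified and $\ell(w_i,w_j)=0$.

Otherwise one of $w_i,w_j$ is not isolated in $F$. By symmetry, say it is $w_i$. Let $w_k$ be its neighbour of largest index, so $i<k<j$. No chord of $F$ joins an index below $k$ to one above $k$. For chords at $w_i$ this follows from the choice of $k$, and any other such chord would cross $w_iw_k$.

The forest $F-w_iw_k$ has three components, containing $w_i$, $w_k$ and $w_j$ respectively. It therefore splits into a forest on $w_i,\dots,w_k$ and a forest on $w_k,\dots,w_j$, both satisfying the hypothesis. Applying (1) with $(w,z,w')=(w_i,w_k,w_j)$ proves the claim.

Now let $T$ be a tree attaining $\rho^*$, and apply the claim to $T-e$. Since $e$ is qualified,
$$L=\ell(w_0,w_t)\le(\rho^*-1)(N-L).$$
This is $L/(2N)\le\varphi(\rho^*)$. ∎

## 4. Two coding lemmas

From now on $p=2$ and entropies are in bits.

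A *pre-scheme* has a finite set of *keys* $\theta$, a uniform binary noise string $Z$, and signals $X_w(\theta,Z)$ in alphabets of size $2^{N_w}$. Each qualified edge $f$ has a parameter $L_f$. All $N_w,L_f$ are nonnegative integers. We require:

- the law of each signal, and of the pair of signals on each unqualified edge, does not depend on the key;
- each value of the pair of signals on a qualified edge $f$ is possible for at most a $2^{-L_f}$ fraction of the keys.

Running several pre-schemes with separate keys and independent noise adds their parameters.

**Lemma 1.** If a pre-scheme has all $N_w=N$ and all $L_f=L$, then $C\ge L/(2N)$.

*Proof.* Assign an independent uniform key $\theta(s)$ to each $s\in\mathbb F_2^L$. For each qualified edge and each value of its pair of signals, list the secrets whose keys make that value possible. A given list has at least $j$ entries with probability at most
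$$\binom{2^L}{j}2^{-Lj}\le\frac1{j!}.$$
If there are $E$ qualified edges, there are $E\,2^{2N}$ lists. For $j=2N+E+1$ we have $j!>E\,2^{2N}$. So we can fix an assignment for which every list has fewer than $j$ entries.

Run the pre-scheme with key $\theta(S)$. For each qualified edge, take a fresh uniform pad of $\lceil\log_2j\rceil$ bits. One endpoint appends the pad. The other appends the pad plus the position of $S$ in that edge's list. This position is a function of $(S,Z)$, so the sender can compute it.

Every qualified edge now decodes without error. A single vertex or an unqualified edge contains at most one endpoint of each qualified edge. The appended strings it sees are therefore jointly uniform and independent of $(S,Z)$, so security is perfect.

The signal length is $N+O(\log N)$, with a constant depending only on the instance. Applying the construction to many copies of the pre-scheme makes this overhead negligible. ∎

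Call a vertex set $I$ *free* if no qualified edge has its ends joined by an unqualified path inside $I$. As in [1, 2], a free set supports a one-bit *layer*. Take one noise bit, and one key bit for each unqualified component induced on $I$. Each vertex of $I$ sends the noise bit plus its component's key bit, and other vertices send nothing. This is a pre-scheme with $N_w=1$ on $I$, $L_f=1$ for $f\subseteq I$, and all other parameters zero.

When the qualified edges form a tree $M$, define the *surplus* of a pre-scheme by
$$J=\sum_{f\in M}L_f-\sum_w(\deg_Mw-1)N_w.$$

**Lemma 2.** Let the instance be basic or $G_6$. Suppose a pre-scheme has surplus $J\ge0$, and a positive integer $\delta$ satisfies $\delta\ge N_w-L_f$ whenever $w$ is an end of $f\in M$. Then $C\ge\varphi(\rho+J/\delta)$.

*Proof.* For each $f\in M$, both components of $M-f$ are free. Indeed, each omits a leaf of $M$, while the only unqualified path joining the ends of a qualified edge uses every leaf. In $G_6$ that path is $(3,6,1,4)$.

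For each $f\in M$ and each end $w$ of $f$, add $\delta-N_w+L_f$ layers on the component of $M-f$ containing $w$.

Fix a vertex $z$, and let $a(f)$ be the end of $f$ nearer to $z$. Then
$$\sum_fN_{a(f)}=N_z+\sum_w(\deg_Mw-1)N_w.$$
The new signal length at $z$ is therefore
$$N_z+\sum_f(\delta-N_{a(f)}+L_f)=\rho\delta+J.$$

An edge $g\in M$ at $z$ lies in every layer containing $z$, except the $\delta-N_z+L_g$ layers that come from $g$ itself. Its new parameter is
$$L_g+(\rho\delta+J-N_z)-(\delta-N_z+L_g)=(\rho-1)\delta+J.$$
Lemma 1 finishes the proof. ∎

To beat linear schemes, it now suffices to find a pre-scheme with positive surplus.

## 5. Two nonlinear gadgets

We use a line, a parabola, and their two intersection points. Kaced and Romashchenko [6] used this configuration to study conditional Ingleton inequalities. The two curves determine the two points but not their order, and this one bit produces our surplus.

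Let $R=\mathbb F_{16}^n$ with coordinatewise operations. It is an $\mathbb F_2$-space of dimension $m=4n$. For a unit $d\in R$, the $\mathbb F_2$-linear map $y\mapsto y^2+dy$ has the $n$-dimensional kernel $E_d=\prod_i\{0,d_i\}$.

**Lemma 3.** For large $n$ there are an integer $0\le\kappa\le0.0932n$, a set $D$ of units of $R$, and $\mathbb F_2$-linear maps
$$\Lambda:R\to\mathbb F_2^n,\qquad\pi:R\to\mathbb F_2^{m-\kappa}$$
such that $\pi|_D$ is a bijection and $\Lambda|_{E_d}$ is a bijection for every $d\in D$.

*Proof.* A random $\Lambda$ is bijective on a given $E_d$ with probability $\prod_{i=1}^n(1-2^{-i})>1/4$. Fix $\Lambda$ so that the set $\mathcal G$ of units with this property has density $\eta\ge\frac14(15/16)^n$ in $R$.

We use the standard greedy argument for linear covering codes (see [7]). For a subspace $\Gamma$, let $u(\Gamma)$ be the density of the complement of $\mathcal G+\Gamma$. For uniform $z\in R$, the mean of $u(\Gamma+\langle z\rangle)$ is $u(\Gamma)^2$. Starting from $\{0\}$ and adding $j=\lceil\log_2(m/\eta)\rceil$ suitable generators, we obtain
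$$u(\Gamma)\le(1-\eta)^{2^j}<2^{-m}.$$
Thus $\mathcal G+\Gamma=R$.

Let $\kappa=\dim\Gamma$, let $\pi$ be the quotient map, and form $D$ by choosing one element of $\mathcal G$ from each coset. Then $\kappa\le n\log_2(16/15)+O(\log n)$, and $\log_2(16/15)<0.09311$. ∎

Fix these objects. They satisfy
$$\frac{n-2\kappa}{2m}>\frac1{10},\qquad\frac{n-2\kappa}{m+\kappa}>0.198.\tag{2}$$

Choose $\alpha,\beta,x\in R$, $d\in D$ and $r\in\mathbb F_2^n$ independently and uniformly. Since $\pi d$ encodes $d$, this noise is a uniform bit string. Put
$$y=x+d,\qquad\alpha'=\alpha+d,\qquad\beta'=\beta+xy,\qquad r'=r+\Lambda(\alpha+y).$$
In characteristic two we have
$$\alpha\tau+\beta=\tau^2+\alpha'\tau+\beta'\quad(\tau\in\{x,y\}),\qquad\alpha+y=\alpha'+x.\tag{3}$$
Replacing $x$ by $y$, or $(\alpha,\beta,r)$ by $(\alpha',\beta',r')$, or both, is a bijective change of the noise coordinates.

**The cross gadget** has noise $\omega=(\alpha,\beta,r,x,\pi d)$ and key $(s_0,s_1,s_2)$, where $s_0\in\mathbb F_2^n$ and $s_1,s_2\in\mathbb F_2^{m-\kappa}$. Its variables are
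$$\begin{aligned}
A&=(\alpha,\beta,r),&U&=(x,\ \alpha x+\beta,\ \pi\alpha+s_1,\ r+s_0),\\
B&=(\alpha',\beta',r'+s_0),&V&=(y,\ \alpha y+\beta,\ \pi\alpha'+s_2,\ r').
\end{aligned}$$

**The tripod gadget** has noise $\omega=(\alpha,\beta,x,\pi d)$ and key $(s_1,s_2)$. Its variables are
$$\begin{aligned}
A&=(\alpha,\beta),&U&=(x,\ \alpha x+\beta,\ \pi\alpha+s_1),\\
B&=(\alpha',\beta'),&V&=(y,\ \alpha y+\beta,\ \pi\alpha+s_2).
\end{aligned}$$
Note that here $V$ uses $\pi\alpha$ rather than $\pi\alpha'$.

Call a variable *secure* if its law does not depend on the key. Call it *full* if, for each fixed key, it determines $\omega$. **All entropies below are taken at a fixed key.** Let $h=H(\omega)$. Thus $h=4m+n-\kappa$ for the cross and $h=4m-\kappa$ for the tripod. In both gadgets the key has $h-2m-\kappa$ bits.

**Lemma 4.**

1. In the cross gadget, $(U,B)$, $(B,A)$ and $(A,V)$ are secure and full. In the tripod gadget, $(U,B)$ and $(B,V)$ are secure and full.
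2. In both gadgets, $(U,V)$ alone determines $\omega$ and the key.
3. At a fixed key, each of $A,B,U,V$, and each pair of them, is uniform on its support. Moreover,
$$H(A)=H(B)=h-2m+\kappa,\qquad H(U)=H(V)=h-m.$$
4. In the cross gadget, $H(A\mid U)=H(B\mid V)=\kappa$. In the tripod gadget, $H(A\mid U)=H(A\mid V)=\kappa$ and $H(A\mid B)=2m-\kappa-n$.

*Proof.* (1) Write $\equiv$ for equivalence under a bijection that does not depend on the key. In the cross gadget, (3) gives
$$\begin{aligned}
(A,V)&\equiv(\alpha,\beta,r,\ y,\ \pi d+s_2),\\
(U,B)&\equiv(\alpha',\beta',r'+s_0,\ x,\ \pi d+s_1),\\
(A,B)&\equiv(\alpha,\beta,r,\ d,\ y^2+dy,\ \Lambda y+s_0).
\end{aligned}$$
For every key, the first two right-hand sides are uniform bit strings that determine $\omega$.

For the third, fix $d$ and let $I_d$ be the image of $y\mapsto y^2+dy$. It has dimension $m-n$. By Lemma 3, the linear map $y\mapsto(y^2+dy,\Lambda y)$ is injective, so it is a bijection from $R$ onto $I_d\times\mathbb F_2^n$. Hence adding $s_0$ does not change the law, and $y$ can be recovered when $s_0$ is known.

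In the tripod gadget,
$$(U,B)\equiv(\alpha',\beta',x,\pi d+s_1),\qquad(B,V)\equiv(\alpha',\beta',y,\pi d+s_2).$$
Again both are uniform bit strings that determine $\omega$ for each key.

(2) The pair reveals $x$, $y$ and the unit $d=x+y$. The sum of the two second coordinates is $\alpha d$, which gives $\alpha$ and then $\beta$. In the cross gadget, $r'$ then gives $r$. The remaining coordinates reveal the key.

(3) and (4). Using the appropriate noise coordinates, each single variable is a uniform bit string of the stated length. Each full pair is uniform on $2^h$ values. At a fixed key, the remaining pairs are as follows.

- In the cross gadget, $(A,U)$ and $(B,V)$ are equivalent to the uniform strings $(A,x)$ and $(B,y)$.
- In the tripod gadget, $(A,U)$ and $(A,V)$ are equivalent to the uniform strings $(A,x)$ and $(A,y)$.
- In the tripod gadget, $(A,B)$ is equivalent to $(\alpha,\beta,d,y^2+dy)$, which is uniform on $2^{h-n}$ values.

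Subtracting the single-variable entropies gives (4). ∎

We also need full versions of $U$ and $V$. The fibres of $\omega\mapsto U$ do not depend on the key, and each has $2^m$ elements. Number each fibre by $\mathbb F_2^m$, and let $\xi$ be the number of $\omega$. Then $\xi$ is uniform and independent of $U$. With a new key $s_3\in\mathbb F_2^m$, the variable
$$\widehat U=(U,\xi+s_3)$$
is secure and full. Define $\widehat V$ in the same way, with another new key.

## 6. Proof of Theorem 2

### The three cases

Let $G$ be basic. Suppose first that a vertex off $P$ has degree at least three. Since all leaves lie on $P$, three paths of $M$ lead from this vertex to distinct vertices of $P$, each meeting $P$ only at its end. Call their union a *tripod*.

Otherwise, $M$ decomposes into paths with ends on $P$ and interiors off $P$. The corresponding chords form a tree of weight $\rho$ that spans $P$ and contains $e$. If two of these chords cross, call the two corresponding disjoint paths a *cross*.

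A tripod or a cross, together with the cycle $P+e$, is a subdivision of $K_4$. If there is neither, $G$ is a subdivision of an outerplanar multigraph and has no $K_4$ minor.

In this last case the tree of chords is noncrossing, so $\rho^*=\rho$ and Theorem 1 gives $C\le\varphi(\rho)$. Lemma 2, applied to the empty pre-scheme with $\delta=1$, gives equality. This proves part 1.

For part 2, let $Q\subseteq M$ be a cross or a tripod, and use the gadget of the same name.

### The signals

For a cross, give its four ends the signals $U,B,A,V$, in their order along $P$. One path of $Q$ then joins $A$ to $U$, and the other joins $B$ to $V$. For a tripod, give its three ends the signals $U,B,V$, in their order along $P$.

Every other vertex of $P$ sends a full signal:

- before the first end of $Q$, it sends $\widehat U$;
- between two consecutive ends, it sends the pair of their signals;
- after the last end, it sends $\widehat V$.

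By Lemma 4(1) and the construction of $\widehat U,\widehat V$, every edge of $P$ is secure.

A vertex $z$ off $P$ sends $\sigma_z+\theta_z$, where $\theta_z$ is a new key of the same length as $\sigma_z$. The *state* $\sigma_z$ is:

- $A$, if $z$ lies on the tripod or on the path from $A$ to $U$ in the cross;
- $(\alpha',\beta',r')$, if $z$ lies on the path from $B$ to $V$ in the cross;
- $\omega$, otherwise.

Each state is a uniform bit string, so these signals are secure.

Every signal is uniform on a support that does not depend on the key. We may therefore take $N_w=H(X_w)$. At a fixed key, every pair of signals is uniform on its support. Every vertex outside $Q$ has a full signal.

### The edge parameters

Let $f=wz\in M$ with $f\ne e$. Since $G$ is basic, we may assume $z\notin P$. Fix a value of $(X_w,X_z)$ and all keys except $\theta_z$. Given $X_w$, the state $\sigma_z$ has at most $2^{H(X_z\mid X_w)}$ possible values, and each determines $\theta_z$. There are $2^{H(X_z)}$ values of $\theta_z$ in all. So we may take
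$$L_f=I(X_w;X_z).\tag{4}$$

The signals on $e$ contain $U$ and $V$. By Lemma 4(2) they determine $\omega$ and the $h-2m-\kappa$ bits of the gadget key. They also determine $m$ further key bits for each end that sends $\widehat U$ or $\widehat V$. Since $H(U)=H(V)=h-m$, we may take
$$L_e=N_{w_0}+N_{w_t}-h-\kappa=I(X_{w_0};X_{w_t})-\kappa.\tag{5}$$

For $f=wz\ne e$ we have $N_w-L_f\le h-H(X_z)\le2m$, and likewise for $z$. For each end $w$ of $e$ we have $N_w-L_e\le m+\kappa\le2m$. Thus $\delta=2m$ is admissible in Lemma 2.

### The surplus

Write $X_f$ for the pair of signals on $f$. For a subtree $T$ of $M$, with any choice of root, define
$$\Phi(T)=\sum_{w\in T}H(X_w)-\sum_{f\in T}H(X_f)
=H(X_{\rm root})-\sum_{f\in T}H(X_{{\rm parent}(f)}\mid X_{{\rm child}(f)}).\tag{6}$$
By (4) and (5), $J=\Phi(M)-\kappa$.

A tree has one more vertex than it has edges, so
$$\Phi(T)-h=\sum_{f\in T}\bigl(h-H(X_f)\bigr)-\sum_{w\in T}\bigl(h-H(X_w)\bigr).$$
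All edge terms are nonnegative, and the vertex terms vanish outside $Q$. Hence
$$\Phi(M)-h\ge\sum_T\bigl(\Phi(T)-h\bigr),\tag{7}$$
where $T$ runs over the components of $Q$.

For a cross, root the two paths at $A$ and at $B$. By (6) and Lemma 4, each has $\Phi=2m+n-\kappa$. Thus (7) gives
$$\Phi(M)\ge2(2m+n-\kappa)-h=n-\kappa.$$

For a tripod, root it at its centre. Then
$$\Phi(M)\ge H(A)-H(A\mid U)-H(A\mid V)-H(A\mid B)=n-\kappa.$$

In both cases $J\ge n-2\kappa$. By (2), $J/\delta>1/10$, and Lemma 2 proves part 2. ∎

## 7. Proof of Theorem 3

In $G_6$ we have $P=(3,6,1,4)$, $e=34$ and $\rho=5$. The chords $43,46,41$ form a noncrossing tree of weight $1+2+3=6$. Theorem 1 gives $C\le5/12$.

For the lower bound, use the cross gadget and one further key $\theta=(\theta_1,\theta_2,\theta_3)\in R^2\times\mathbb F_2^n$:
$$\begin{aligned}
X_1&=A,&X_2&=(\alpha,\beta,r)+\theta,&X_3&=U,\\
X_6&=B,&X_5&=(\alpha',\beta',r')+\theta,&X_4&=V.
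\end{aligned}$$

The edges $36$, $16$ and $14$ are secure by Lemma 4. For the edge $25$, take $(\alpha,\beta,r)+\theta$ as new noise coordinates in place of $(\alpha,\beta,r)$. This preserves the law of the noise. In the new coordinates, $(X_2,X_5)$ is the pair $(A,B)$ with $s_0=\Lambda\theta_1$. So $25$ is secure too.

Each qualified edge other than $e$ has exactly one signal that depends on $\theta$. The proofs of (4) and (5) therefore apply and give
$$\begin{gathered}
N_1=N_2=N_5=N_6=2m+n,\qquad N_3=N_4=3m+n-\kappa,\\
L_{12}=L_{56}=2m+n,\qquad L_{23}=L_{45}=2m+n-\kappa,\qquad L_{34}=2m+n-2\kappa.
\end{gathered}$$
Thus $J=n-2\kappa$, and $\delta=m+\kappa$ is admissible. Lemma 2 and (2) give
$$C(G_6)\ge\varphi(5.198)>0.4038.\qquad∎$$

## 8. Proof of Theorem 4

Let $k\ge3$ be odd. Take a qualified path from $a$ to $b$ with marked vertices $a,u,u^*,v^*,v,b$ in this order. Let the five segments between them have lengths $k+1,\ k,\ 1,\ k,\ k+1$. Put $P=(u^*,u,b,a,v,v^*)$. Consecutive vertices of $P$ are at odd distance, so this is a bipartite basic instance, with $e=u^*v^*$ and $\rho=4k+3$.

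Use the cross gadget. Obtain $U'$ from $U$ by replacing only its first coordinate $x$ by $\pi x$. It is uniform on $h-m-\kappa$ bits. Define its full version $\widehat{U'}$ as in Section 5, now with $m+\kappa$ extra bits.

Give the marked vertices, in order, the signals
$$A,\quad U',\quad\widehat{U'},\quad\widehat V,\quad V,\quad B.$$
Since $U'$ is a function of $U$, every edge of $P$ is secure.

We first show that we may take $L_e=h$. The pair $(\pi x,y)$ is uniform, because $\pi x=\pi y+\pi d$. Given $x$ and $y$, the triple $(\alpha x+\beta,\alpha y+\beta,r')$ is uniform, because $d$ is a unit. Every other coordinate of $(\widehat{U'},\widehat V)$ is masked by its own key. Under a uniformly random key, this pair is therefore uniform on $2^{2h}$ values. At each fixed key it is uniform on $2^h$ values. So each value is possible for exactly a $2^{-h}$ fraction of the keys.

For each $j=1,\dots,k$, define a pre-scheme by assigning states as follows, reading from $a$ to $b$.

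- On the first segment, the state changes from $A$ to $U$ across edge $j$, and from $U$ to $U'$ across edge $j+1$.
- On the second, it changes from $U'$ to $\omega$ across edge $j$.
- On the fourth, it changes from $\omega$ to $V$ across edge $j$.
- On the fifth, it changes from $V$ to $B$ across edge $j$.

States are evaluated at the zero key. Each unmarked vertex sends its state plus a new key. Formula (4) holds for $f\ne e$ as before, and it holds for $e$ because $L_e=h$. Rooting (6) at $u^*$, the surplus is
$$\begin{aligned}
J&=h-H(\omega\mid U')-H(U'\mid U)-H(U\mid A)-H(\omega\mid V)-H(V\mid B)\\
&=h-(m+\kappa)-0-m-m-m=n-2\kappa.
\end{aligned}$$

Run these $k$ pre-schemes independently. The total surplus is $k(n-2\kappa)$. In each one, $N_w-L_f$ vanishes unless the state changes across $f$.

Across all $k$ pre-schemes, an edge of the first segment carries at most one change from $A$ to $U$ and at most one from $U$ to $U'$. These contribute at most $m$ and $\kappa$ respectively. Any other edge carries at most one change, which contributes at most $m+\kappa$. Hence $\delta=m+\kappa$ is admissible.

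Lemma 2 and (2) give $C\ge\varphi(\rho+0.198k)$. Since $k=(\rho-3)/4$, this is at least $\varphi(1.049\rho)$ for large $k$. ∎

## 9. What remains open

We do not determine the exact capacity of $G_6$, or of the basic instances with a $K_4$ minor. Theorem 2 classifies the minimal obstructions. In a larger instance, further edges may lower the capacity, so a $K_4$ minor there is not claimed to imply $C>C_{\rm lin}$.
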